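# The pentagram rigidity conjecture holds exactly when n − 2k divides k − 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwartz conjectured that, for coprime $n$ and $k\ge3$, an $n$-gon whose whole orbit under the $k$-diagonal map is convex must be a Poncelet polygon. We decide this conjecture for every pair $(n,k)$: it is true if and only if $n-2k$ divides $k-1$. In the other cases we construct invariant tori of convex polygons. The same method shows that, for odd $n$, every level set of the pentagram integrals on convex $n$-gons is a single torus.

## 1. Introduction

Fix integers $2\le k<n/2$. An $n$-gon is a family $P=(P_i)_{i\in\mathbb Z/n}$ of points of $\mathbb{RP}^2$. It is *convex* if, in some affine chart, these points are the vertices of a strictly convex polygon in cyclic order. It is *Poncelet* if it is inscribed in one conic and circumscribed about another. The $k$-diagonal map is
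$$T_k(P)_i=(P_{i-1}P_{i+k-1})\cap(P_iP_{i+k}).$$
Call $P$ *perpetually convex* if it belongs to a bi-infinite orbit $P^j=T_k^j(P)$, $j\in\mathbb Z$, of convex polygons.

### Previous results

The map $T_2$ is the pentagram map [S1]. It preserves convexity. Ovsienko, Schwartz and Tabachnikov [OST] proved that almost every orbit of projective classes of convex polygons lies on a finite union of tori and is quasi-periodic. Soloviev [So] obtained the same conclusion from the spectral curve.

For $k\ge3$, the map is integrable on a related space of polygons [GSTV], but it does not preserve convexity. Convex Poncelet polygons do stay convex (see [S2, S4] and §6.4). Schwartz proposed the converse as a projective analogue of circle packing rigidity.

**Pentagram Rigidity Conjecture** [S4, Conjecture 1.1]. *Let $n,k$ be coprime, with $3\le k<n/2$. Then every perpetually convex $n$-gon is Poncelet.*

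Schwartz proved this for $(n,k)=(8,3)$, first assuming fourfold symmetry [S3] and then assuming central symmetry [S4]. He also noted that it fails when $n$ and $k$ are both even. Motivated by the conjecture, Izosimov [Iz] proved that, for odd $n$, the convex fixed points of $T_2$ modulo projective equivalence, with the symmetric labelling, are Poncelet. To my knowledge, the conjecture had not been decided for any pair in its range.

### New results

**Theorem A.** *Let $2\le k<n/2$. Every perpetually convex $n$-gon is Poncelet if and only if $n-2k$ divides $k-1$.*

Thus the conjecture is true for $n=2k+1$, for $n=3k-1$, and for $n=2k+2$ with $k$ odd. In particular it is true for $(7,3)$, $(8,3)$ and $(9,4)$, with no symmetry assumption. It is false for $(10,3)$, for $(13,5)$, and whenever $n>3k$.

**Theorem B.** *Let $\gcd(n,k)=1$. The normalized spectral curve of every perpetually convex $n$-gon is an M-curve: its number of real ovals is its genus plus one. The space of projective classes of perpetually convex $n$-gons contains a torus of dimension*
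$$n-2k+1-\gcd(n-2k,\,k-1)$$
*on which $T_k$ acts by translation.*

For $k=2$ this dimension is $n-4$, as in [OST]. In that case we can remove both "almost every" and "finite union" from their result.

**Theorem C.** *Let $n\ge5$ be odd. In the space of projective classes of convex $n$-gons, every nonempty level set of the monodromy invariants is homeomorphic to a single torus of dimension at most $n-4$, on which the pentagram map is a translation. In particular, every convex orbit is quasi-periodic.*

### Method

We show that perpetual convexity forces one half of the spectral curve to be a strip with horizontal slits, each labelled by a lattice point. The divisibility condition says that a certain triangle has no interior lattice point. Interior points allow extra slits, which give counterexamples. If there are none, the argument principle forces the curve to be that of a Poncelet polygon.

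Several tools are adapted from elsewhere. The linear problem and its spectral parameter go back to [OST, So, GSTV]. Lemma 3.3 is a discrete version of the theory of Floquet bundles [FGW, WZ]. Section 4 is a Baker–Akhiezer construction [Kr], with one divisor point on each oval as in dimer theory [KO, BCT]. The versions needed here are proved below.

We assume $\gcd(n,k)=1$ except in §5.3 and §6.4. The imaginary unit is $\mathbf i$.

## 2. Spectral data

Write $\zeta=x+\mathbf i\alpha$, and put $\alpha_*=2\pi/n$ and $\zeta_*=\mathbf i\alpha_*$. A *slit strip* $\Omega$ is the strip $0<\alpha<\pi$ with $g\ge0$ disjoint compact horizontal segments removed.

Its Schottky double $\Gamma=\Omega\sqcup\Gamma(\mathbb R)\sqcup\overline\Omega$ is a real curve of genus $g$, with ovals $X_0,\dots,X_g$. Here the bar denotes conjugation. The oval $X_0$ consists of the two boundary lines and the two ends $A$ ($x=-\infty$) and $B$ ($x=+\infty$). Each other oval consists of the two banks of a slit. Local coordinates are $e^\zeta$ at $A$, $e^{-\zeta}$ at $B$, and $\sqrt{\zeta-\zeta_0}$ at a tip $\zeta_0$.

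Call a bounded harmonic function *neutral* if it is constant on each slit and has zero flux around each slit. For example, $\alpha$ is neutral. By Hopf's lemma, neutral functions satisfy the strong maximum principle as if the slits were interior points.

Let $I\subset\mathbb R$ be a compact interval, with left endpoint $C$ and right endpoint $D$. There is a unique neutral function $\beta$ equal to $0$ on $I$ and to $\pi$ on the rest of the two boundary lines. Indeed, its values on the slits solve a square linear system, which is nonsingular by the maximum principle. We have $\alpha<\beta<\pi$ in the open strip.

Write $\beta=\operatorname{Im}h$ with $h$ holomorphic on $\Omega$, and put $h'=dh/d\zeta$. The differentials $d\zeta$ and $dh$ extend to $\Gamma$, with simple poles at $A,B$ and at $C,D$ respectively.

Let $q_0\in X_0$ be the point $\zeta=0$. Define a real divisor $E$ of degree two as follows:

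- if $\zeta_*$ is a point $q$ of $\Omega$, then $E=q+\bar q$;
- if $\zeta_*$ is interior to a slit, then $E$ consists of the two points over $\zeta_*$;
- if $\zeta_*$ is a tip, then $E$ is twice that point.

**Definition.** Let $\Lambda=\{(m,p)\in\mathbb Z^2:p\equiv km \bmod n\}$. The pair $(\Omega,I)$ is a *spectral datum* if:

1. on every slit, $(\alpha,\beta)\in\frac\pi n\Lambda$;
2. the point $0$ is interior to $I$ (we then normalize $h(0)=0$);
3. $h=k\zeta_*$ at the points over $\zeta_*$, and $dh=0$ there if $\zeta_*$ is a tip.

Condition 1 says that $Z=e^{n\zeta}$ and $s=e^{k\zeta-h}$ are real on the boundary. They therefore extend to real meromorphic functions on $\Gamma$, with
$$\operatorname{div}Z=n(A-B),\qquad \operatorname{div}s=k(A-B)+D-C.\tag{1}$$
Conditions 2 and 3 say that $s-1$, like $Z-1$, vanishes on the divisor $q_0+E$.

## 3. From polygons to spectral data

Fix a bi-infinite orbit $(P^j)$ of convex polygons.

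### 3.1 Linear relations

**Lemma 3.1.** *Suppose $P$ and $P'=T_kP$ are convex. In any chart in which $P$ is convex, so is $P'$, and the collinear points $P_i,P'_i,P'_{i+1},P_{i+k}$ occur in this order.*

*Proof.* Orient $P$ counterclockwise and put $\lambda_i(x)=\det(P_i-x,P_{i+k}-x)$. Regard the $\lambda_i$ as linear forms on $\mathbb R^3$. For suitable signs $\varepsilon_i$, a convex cone over $P'$ is $\{\varepsilon_i\lambda_i\ge0\text{ for all }i\}$. By convexity of the dual cone, the cyclic sequence $\varepsilon_i\lambda_i(x)$ has at most two sign changes.

If $x$ is the midpoint of $P_aP_{a+1}$, then $\lambda_i(x)<0$ exactly for $a-k<i\le a$. Hence $\Sigma=\{i:\varepsilon_i\ne\varepsilon_{i+1}\}$ satisfies $|\Sigma\,\triangle\,\{a-k,a\}|\le2$. Summing over $a$ gives $(n-4)|\Sigma|\le0$. So all $\varepsilon_i$ are equal.

The linear parts of the $\lambda_i$ span the dual plane and sum to zero. The cone therefore contains no point at infinity, and $P'$ is convex in our chart.

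Let $x$ be interior to $P'$, and hence to $P$. The counterclockwise angles at $x$ from $P_i$ to $P_{i+k}$ sum to $2\pi k<\pi n$. Thus one, and so every, $\lambda_i(x)$ is positive. Therefore $P'$ lies to the left of each directed diagonal. The directions of these diagonals turn counterclockwise, which gives the stated order. ∎

Lift the $P^j$ to nested convex cones, with $n$-periodic generators $V_i^j$. By Lemma 3.1,
$$V^j_i=a_iV^{j+1}_i-b_iV^{j+1}_{i+1},\qquad V^j_{i+k}=-c_iV^{j+1}_i+d_iV^{j+1}_{i+1}.\tag{2}$$
The coefficients are positive, and $\Delta_i=a_id_i-b_ic_i>0$. They depend on $j$, and a prime will denote those for $j+1$.

The equations (2) for $j$ and for $j+1$ each give a relation among $V^{j+1}_i,V^{j+1}_{i+1},V^{j+1}_{i+k},V^{j+1}_{i+k+1}$. These four vectors are in general position, so the relations are proportional:
$$(c_i:d_i:a_{i+k}:b_{i+k})=\Big(\frac{c'_i}{\Delta'_i}:\frac{d'_{i+1}}{\Delta'_{i+1}}:\frac{a'_i}{\Delta'_i}:\frac{b'_{i+1}}{\Delta'_{i+1}}\Big).\tag{3}$$
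Taking products over a period shows that
$$Z_C=\prod\frac{c_i}{d_i},\qquad Z_D=\prod\frac{a_i}{b_i},\qquad \kappa=\Big(\prod\frac{c_i}{a_i}\Big)^{1/n}$$
are independent of $j$. Applying to (2) a linear form positive on the $j$th cone gives $Z_C<1<Z_D$.

**Lemma 3.2.** *The lifts can be chosen so that $a_i=1$, $c_i=\kappa$, and all $b_i,d_i$ lie in a compact subset of $(0,\infty)$ independent of $j$.*

*Proof.* Since $i\mapsto i+k$ is an $n$-cycle, we can rescale the $V^j_i$ so that $c_i/a_i=\kappa$ for all $i,j$. Then (3) gives $a_{i+k}=a_i$. Rescaling each level by a constant makes $a_i=1$.

The numbers $y_i=b_ic_i/(a_id_i)$ lie in $(0,1)$ and have product $Z_C/Z_D$. So they are bounded below. By (3), $b_{i+k}/b_i=y'_{i+1}/y_i$. Since $\prod b_i=1/Z_D$, this bounds $b_i$ above and below. Finally $d_i=\kappa b_i/y_i$. ∎

We use these lifts from now on.

### 3.2 The spectral curve

Let $(S\psi)_i=\psi_{i+1}$, $M_j=a-bS$ and $N_j=dS-c$. Let $Q_Z$ be the space of sequences with $\psi_{i+n}=Z\psi_i$. For $Z,s\ne0$, consider the system
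$$\psi^j=M_j\psi^{j+1},\qquad S^k\psi^j=sN_j\psi^{j+1},\qquad \psi^j\in Q_Z.\tag{4}$$
By (3), every solution of $(S^kM_j-sN_j)\psi^{j+1}=0$ extends uniquely, in both directions, to a solution of (4). Put
$$R(Z,s)=\det\big((S^kM_j-sN_j)|_{Q_Z}\big).$$
Substituting $Z=z^n$, $s=z^k/w$ and $\psi_i=z^i\varphi_i$ gives
$$R=s^n\det\big((c-zdS+wS^k(a-zbS))|_{Q_1}\big).$$
The last determinant has degree at most $n$ in each of $z,w$. Up to sign, its coefficients at $1,z^n,w^n,z^nw^n$ are $\prod c_i,\prod d_i,\prod a_i,\prod b_i$.

So the Newton polygon of $R$ is a parallelogram with primitive sides $(1,0)$ and $(k,-n)$. A nontrivial factorization would be into two binomials, and would force $Z_C=Z_D$. Hence $R$ is irreducible. Its zero set does not depend on $j$, so neither does $R$, up to a scalar.

Let $\Gamma$ be the compact normalization of $\{R=0\}$. The four sides of the Newton polygon give four real points $A,B,C,D$ satisfying (1), with $Z(C)=Z_C$ and $Z(D)=Z_D$.

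At a smooth point of $\{R=0\}$, the solution of (4) is unique up to scale. Near any $q\in\Gamma\setminus\{A,B,C,D\}$, we can scale it to be holomorphic, nonzero, and real at real points. Denote it by $\psi(q)$. The ratios $r_i^j=\psi^j_{i+1}/\psi^j_i$ are real meromorphic functions on $\Gamma$. They are positive at $C$ and $D$, where they equal $c_i/d_i$ and $a_i/b_i$ for the preceding level.

At $z=0$, the determinant has the simple root $w=-\kappa$, with constant kernel vector. Thus there is a real local coordinate $z$ at $A$ such that
$$Z=z^n,\qquad z^k/s=-\kappa+O(z),\qquad r^j_i=z+O(z^2).\tag{5}$$

### 3.3 Sign changes

Let $Z\neq0$ be real, and let $v\in Q_Z$ be real and nonzero. Among the nowhere-zero real elements of $Q_Z$ near $v$, let $\sigma^-(v)$ and $\sigma^+(v)$ be the least and greatest numbers of sign changes per period. These numbers are even if $Z>0$ and odd if $Z<0$. In a limit, $\sigma^-$ can only fall and $\sigma^+$ can only rise. Call $v$ *regular* if $\sigma^-(v)=\sigma^+(v)$. Equivalently, every zero of $v$ lies between entries of opposite signs.

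For $Z\ne Z_D$, the $M_j$ are invertible on $Q_Z$. Let $\mathcal E_Z$ be the $n$-dimensional space of real solutions of
$$\chi^j=M_j\chi^{j+1},\qquad \chi^j\in Q_Z,\quad j\in\mathbb Z.$$
For $m$ of the appropriate parity, define the following subsets, each containing $0$ by convention:
$$F_m=\{\chi:\sigma^-(\chi^j)\le m\ \ \forall j\},\qquad G_m=\{\chi:\sigma^+(\chi^j)\ge m\ \ \forall j\},\qquad \mathcal E_{Z,m}=F_m\cap G_m.$$

**Lemma 3.3.**

(a) *For $0\le m\le n-2$, the sets $F_m$ and $G_{m+2}$ are complementary subspaces, and $\dim F_m=m+1$.*

(b) *$\mathcal E_Z=\bigoplus_m\mathcal E_{Z,m}$, and every nonzero element of $\mathcal E_{Z,m}$ is regular for all $j$.*

(c) *Every endomorphism $L$ of $\mathcal E_Z$ with $|(L\chi)^j|\le\mathrm{const}\cdot|\chi^j|$, uniformly in $\chi$ and $j$, preserves each $\mathcal E_{Z,m}$.*

*The same holds with $S^{-k}N_j$ and $Z_C$ in place of $M_j$ and $Z_D$.*

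*Proof. Step 1: monotonicity.* The substitution $\varphi_i=(-1)^iv_i$ replaces a sign count $\sigma$ by $n-\sigma$. It turns $M_j$ into $\varphi'_i=a_i\varphi_i+b_i\varphi_{i+1}$. Inserting $\varphi_i'$ between $\varphi_i$ and $\varphi_{i+1}$ creates no sign change. Hence $\sigma^\pm(M_jv)\ge\sigma^\pm(v)$.

A maximal block of $l\ge1$ zeros of $\varphi$, between entries of signs $\varepsilon,\varepsilon'$, becomes a block of $l-1$ zeros between the same signs. If $\varepsilon'=(-1)^{l+1}\varepsilon$, its contribution to $\sigma^+$ falls from $l+1$ to $l-1$, and the contribution of the remaining entries does not rise. If $\varphi$ is not regular, then $\varphi$ or $\varphi'$ has such a block.

So if $\chi^j$ is not regular, then $\sigma^-(\chi^{j-2})>\sigma^-(\chi^j)$. Any $2n+1$ consecutive levels therefore include a regular one, and
$$\sigma^+(\chi^{j+2n})\le\sigma^-(\chi^j).\tag{6}$$

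*Step 2: separation.* The closed cones $K=\{\sigma^-\le m\}\cup\{0\}$ and $K'=\{\sigma^+\ge m+2\}\cup\{0\}$ cover the real space $Q_Z$. By Lemma 3.2, the maps $\chi^j\mapsto\chi^{j+2n}$ lie in a compact family of invertible maps satisfying (6). So there is $\epsilon>0$ such that
$$\chi^j\in K\Rightarrow\operatorname{dist}(\chi^{j+2n},K')\ge\epsilon|\chi^{j+2n}|,\qquad \chi^{j+2n}\in K'\Rightarrow\operatorname{dist}(\chi^j,K)\ge\epsilon|\chi^j|.$$
Take nonzero $\chi\in F_m$ and $\eta\in G_{m+2}$. Let $t_j$ be the largest number such that $\chi^j+t\eta^j\in K$ for all $|t|\le t_j$. Then $t_j$ is nondecreasing, and
$$\epsilon\le t_j|\eta^j|/|\chi^j|\le1/\epsilon.$$
Since $-\chi^j\in K$, we also have $|\chi^j+t\eta^j|\ge\epsilon|t\eta^j|$ for all $j,t$. The first implication now gives $t_{j+2n}\ge(1+\epsilon^2)t_j$. Consequently
$$|\chi^j|/|\eta^j|\to0\quad(j\to-\infty),\qquad |\eta^j|/|\chi^j|\to0\quad(j\to+\infty).\tag{7}$$

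*Step 3: linearity.* By parity, $K$ contains the sequences supported on $m+1$ fixed consecutive residues, and $K'$ contains those vanishing on these residues. Impose the first condition at time $-J$ and the second at time $J$. Take subsequential limits in the Grassmannians of $\mathcal E_Z$ as $J\to\infty$. This gives subspaces $F\subset F_m$ and $G\subset G_{m+2}$ of dimensions $m+1$ and $n-m-1$.

By (6), they are complementary. By (7), an element of $F_m$ has no $G$-component, and an element of $G_{m+2}$ has no $F$-component. This proves (a), and the same growth comparison proves (c). Part (b) follows from (a) and (6).

Finally, $-N_j$ has the same form as $M_j$, and shifts preserve sign counts. ∎

Let $U\subset\mathcal E_1$ be the three-dimensional space obtained by applying linear forms to the $V_i^j$. Convexity gives $U\subset F_2$. Thus
$$U=F_2\subset\mathcal E_1,\quad\text{and its elements solve (4) with } s=1.\tag{8}$$

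### 3.4 The slit strip

**Proposition 3.4.** *The triple $(\Gamma,Z,s)$ comes from a spectral datum $(\Omega,I)$. All $r_i^j$ map $\Omega$ into the upper half-plane, and $n\zeta=\sum_{i=1}^n\operatorname{Log}r_i^j$. The values of $\psi$ on $q_0+E$, including the derivative if $E$ is a double point, lie in $U\otimes\mathbb C$.*

*Proof. Step 1: the ratios lie in a common half-plane.* Suppose that $q$ lies over a smooth point of $\{R=0\}$, that $Z=Z(q)$ is nonreal with $|Z|\ne Z_C,Z_D$, and that some positive power $Z^\mu$ is real. Such points are dense in $\Gamma$.

Apply Lemma 3.3 with period $\mu n$ and multiplier $Z^\mu$. The solution space has two endomorphisms as in (c): the shift $S^n$, and
$$(L\chi)^{j+1}=N_j^{-1}S^kM_j\chi^{j+1}.$$
To see that $L$ maps solutions to solutions, note that for a generic multiplier the solutions of (4) form a basis, on which $L\psi=s\psi$. The identity extends by continuity.

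The vector $\psi(q)$ spans a joint eigenspace of $S^n$ and $L$. So it lies in the complexification of a single summand in (b). Its real and imaginary parts are independent, because $Z$ is nonreal. Hence all their nontrivial real combinations are regular.

No such combination has two consecutive zeros, so $\operatorname{Im}(\overline{\psi^j_i}\psi^j_{i+1})\neq0$. A combination vanishing at $i$ has opposite signs at $i\pm1$, so this imaginary part has the same sign for all $i$. Thus, for each $j$, all $r_i^j(q)$ lie in one open half-plane.

*Step 2: the real locus.* The $r_i^j$ are open maps. By density, the set $\Omega=\{\operatorname{Im}r_i^j>0\}$ is independent of $i$.

Outside $\Omega\cup\overline\Omega$, all the ratios are real, and hence so are $Z$ and $s$. With finitely many possible exceptions, such points are real points of $\Gamma$. The set $(r_i^j)^{-1}(\mathbb{RP}^1)$ has no isolated points, so it equals $\Gamma(\mathbb R)$.

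The complement of the real locus of a real curve has at most two components. Therefore $\Omega$ is the component containing $\operatorname{Im}z>0$ near $A$. In particular it is independent of $j$.

*Step 3: the conformal map.* Define $\zeta=\frac1n\sum_{i=1}^n\operatorname{Log}r_i^j$ on $\Omega$. Then $0<\operatorname{Im}\zeta<\pi$ and $e^{n\zeta}=Z$. By (5), $\zeta=\log z$ near $A$.

Since $Z$ is real on $\partial\Omega$, the map $\zeta$ is proper over each of the $n$ substrips $\pi(m-1)/n<\alpha<\pi m/n$. Its degrees over these substrips sum to $\deg Z=n$. Each degree is positive, by the behaviour near $A$. So each is one, and the open map $\zeta$ is injective.

On $\partial\Omega\setminus\{A,B\}$, the function $\alpha$ is locally constant, with values in $\frac\pi n\mathbb Z$. It jumps from $0$ to $\pi$ at $A$. So the oval through $A$ also contains $B$ and maps onto the two boundary lines. The other ovals map to horizontal slits. Thus $\Omega$ is a slit strip, with double $\Gamma$.

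*Step 4: the function $h$.* The ratios are positive at $C$ and $D$, so these points lie on the lower boundary line. They bound an interval $I$, which has $0$ in its interior because $Z_C<1<Z_D$.

The function $w=e^{k\zeta}/s$ has no zero or pole on $\Omega\cup\partial\Omega$, except for a simple zero at $C$ and a simple pole at $D$. It is real on $X_0$, negative at $A$ by (5), and of constant argument on each slit. So $h=\log w$ is single-valued and, for a suitable branch, has the boundary values of §2. Condition 1 holds because $Z$ and $s$ are real on the slits.

*Step 5: closing conditions.* At $q_0$, the solution $\psi$ has $\sigma^-=0$. At a point of $\Omega$ with $\alpha=\alpha_*$, the sequence $\psi_i^j$ turns monotonically through $2\pi$ in a period. Its real and imaginary parts thus have $\sigma^-\le2$. At a generic point of a slit of height $\pi m/n$, exactly $m$ ratios per period are negative. By continuity,
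$$\sigma^-(\psi^j)\le m\le\sigma^+(\psi^j)\quad\text{on the whole slit.}\tag{9}$$
By (8), $\psi(q)\in U\otimes\mathbb C$ at each point $q$ of $q_0+E$. Hence $s(q)=1$.

Suppose $\zeta_*$ is a tip, with real local coordinate $\theta$. The horizontal continuation of the slit corresponds to imaginary $\theta$. Along it, $\operatorname{Im}\psi/|\theta|$ tends to $\pm\partial_\theta\psi(0)$. So $\partial_\theta\psi(0)\in F_2=U$. Differentiating the second equation of (4) gives $\partial_\theta s(0)=0$. ∎

This proves the first assertion of Theorem B.

## 4. From spectral data to polygons

Fix a spectral datum. Regard the points of $\mathbb T=X_1\times\dots\times X_g$ as divisors. The divisor of a real function has even degree on each oval. This has two consequences.

**(i)** Consider a real divisor of degree $g$ with odd degree on each of $X_1,\dots,X_g$. By Riemann–Roch, its line bundle has a nonzero real section. By parity, the zero divisor of any such section belongs to $\mathbb T$. In particular none vanishes at $A$, so the space of sections is one-dimensional. The Abel map thus identifies $\mathbb T$ with a component of the real Picard variety, which is a $g$-dimensional torus.

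**(ii)** Let $r$ be a real function with divisor $A-B+\mathbf p'-\mathbf p$, where $\mathbf p,\mathbf p'\in\mathbb T$. For real $c$, the section $r-c$ of $\mathcal O(\mathbf p+B)$ has $g+1$ zeros, and by parity one lies on each oval. So $r$ is nonreal off $\Gamma(\mathbb R)$, and it maps each oval diffeomorphically onto $\mathbb{RP}^1$.

Fix $\mathbf p\in\mathbb T$ and a real trivialization of $\mathcal O(\mathbf p)$ on $q_0+E$. By (i), there is a unique real meromorphic section $\psi_i^j$ of $\mathcal O(\mathbf p)$ with
$$\operatorname{div}\psi_i^j=i(A-B)+j(B-D)+\mathbf p_i^j,\qquad \mathbf p^j_i\in\mathbb T,\qquad\psi_i^j(q_0)=1.\tag{10}$$
Its restriction to $q_0+E$ is a vector $V_i^j=(1,P_i^j)\in\mathbb R^3$. By (1), $\psi^j_{i+n}=Z\psi^j_i$. Since $Z=1$ on $q_0+E$, each $P^j$ is a closed $n$-gon.

**Proposition 4.1.** *The $P^j$ form a $T_k$-orbit of convex polygons, with spectral curve $(\Gamma,Z,s)$. The map $\mathbf p\mapsto[P^0]$ is a continuous injection of $\mathbb T$ into the space of projective classes. It conjugates translation by $D-B$ to $T_k$.*

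*Proof. Convexity.* Fix $j$ and omit it. By (ii), the ratio $r_i=\psi_{i+1}/\psi_i$ is positive on the lower boundary line and maps $\Omega$ into the upper half-plane.

The edges of $P$ are the restrictions to $E$ of $e_i=\psi_{i+1}-\psi_i=(r_i-1)\psi_i$. By (ii), $\operatorname{div}(r_i-1)=q_0+\mathbf p_i'-B-\mathbf p_i$ for some $\mathbf p'_i\in\mathbb T$. So $\rho_i=e_{i+1}/e_i$ has divisor $A-B+\mathbf p'_{i+1}-\mathbf p'_i$.

Near $A$ we have $\rho_i\sim r_i$. Hence $\rho_i$ also maps $\Omega$ into the upper half-plane. Since $\prod\rho_i=Z$, we get
$$\sum_{i=1}^n\arg\rho_i=n\alpha.\tag{11}$$
If $E=q+\bar q$, this says that the edges turn left, by angles in $(0,\pi)$ with sum $2\pi$. So $P$ is convex.

Suppose instead that $E=q+q'$ lies on a slit. Trivialize the bundle along an arc of the oval from $q$ to $q'$. By (ii), the real vector $(e_i,e_{i+1})$ is nonzero along this arc. It rotates with nonzero speed, through an angle less than $\pi$, in a direction independent of $i$. So the determinants of consecutive edges all have the same strict sign. This includes the case $q=q'$, where an edge consists of the value and the derivative of $e_i$.

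By (11), the sequence $e_i(q)$ has $\sigma^-\le2$. The edges therefore turn exactly once, and again $P$ is convex.

*The orbit.* Divide the four sections $\psi_i^{j+1}$, $\psi_{i+1}^{j+1}$, $\psi_i^j$, $s^{-1}\psi_{i+k}^j$ by the first. By (1) and (10), the quotients have poles bounded by $\mathbf p_i^{j+1}+B$. By (i), such functions form a space of dimension at most two. So the last two sections are real combinations of the first two, and we obtain relations of the form (4).

Restricting to $q_0+E$, where $s=1$, gives (2). Hence $P^{j+1}=T_kP^j$. Shifting $j$ by one replaces $\mathbf p$ by $\mathbf p_0^1\sim\mathbf p+D-B$.

*Injectivity.* The sections solve (4), so $(Z,s)$ maps $\Gamma$ to the irreducible curve $\{R=0\}$ of $P^0$. This map is birational, since $Z$ has degree $n$ on both curves. The projective class of $P^0$ thus determines $r_0^0$ up to a constant. It therefore determines the polar divisor $\mathbf p+B$. Continuity follows from that of the divisors in (10). ∎

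We identify $\mathbb T$ with its image. The next lemma tells us when a polygon lies in the torus of its own datum. Call two distinct points $q,q'$ of one slit oval a *crossing* if $\zeta(q)=\zeta(q')$ and $h(q)=h(q')$.

**Lemma 4.2.** *Let $P$ be perpetually convex. Suppose that every crossing of its datum satisfies $q+q'=E$ and $h'(q)\ne h'(q')$. Then $[P]\in\mathbb T$.*

*Proof.* We use the solution $\psi$ of §3, and put $r_i=r_i^0$. Since $r_i$ maps $\Omega$ into the upper half-plane, it is an unramified covering of $\mathbb{RP}^1$ on each oval. It does not change sign on either boundary line, because $\sum\arg r_i$ is $0$ or $n\pi$ there. So its only zero and pole on $X_0$ are $A$ and $B$.

Consider points $q\ne q'$ over the same $\zeta$, on a slit of height $\pi m/n$. By (9) and Lemma 3.3(b), every nonzero combination of $\psi^0(q)$ and $\psi^0(q')$ is regular. If $Z=Z_D$, use here the second version of that lemma, applied to the solutions $(s^j\psi^j)$. For the same reason, $\psi^0$ is regular at the tips.

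We claim that $r_i$ has degree one on this oval. Otherwise, follow both banks from one tip to the other. The difference between the angles of $[\psi_i:\psi_{i+1}]$ on the two banks starts at $0$ and reaches at least $2\pi$ in absolute value. So $r_i(q)=r_i(q')$ for some pair as above. A nontrivial combination then has two consecutive zeros and must vanish. We can thus normalize so that $\psi(q)=\psi(q')$, and $s(q)=s(q')$. The pair is a crossing, so $q+q'=E$.

Let $q(x),q'(x)$ be the points over $x+\zeta_*$. The quotient $(\psi(q(x))-\psi(q'(x)))/x$ belongs to $\mathcal E_{e^{nx},2}$. Its limit as $x\to0$ lies in $F_2=U$. Differentiating (4) now shows that $ds/d\zeta$ is the same at $q$ and $q'$. This contradicts $h'(q)\neq h'(q')$ and proves the claim.

Consequently, the zeros of $\psi_i^0$ on the slits form a divisor $\mathbf p_i\in\mathbb T$, and
$$\operatorname{div}r_i=A-B+\mathbf p_{i+1}-\mathbf p_i.$$
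After rescaling the $V_i^0$, these are exactly the ratios of the sections (10) for $\mathbf p=\mathbf p_0$. By the last assertion of Proposition 3.4, the three coordinate sequences of the polygon built from $\mathbf p_0$ are linear combinations of those of $P$. They are independent, so the two polygons are projectively equivalent. ∎

## 5. Counterexamples

### 5.1 The arithmetic condition

Let $\ell(\alpha)$ be the piecewise linear function with vertices $(0,0)$, $(\alpha_*,k\alpha_*)$ and $(\pi,\pi)$. Call $(m,p)\in\Lambda$ *high* if
$$0<m<n,\qquad \ell(\pi m/n)<\pi p/n<\pi.$$

**Lemma 5.1.** *The number of high points is*
$$\nu=\tfrac12\big(n-2k-\gcd(n-2k,k-1)\big).$$
*They have distinct first coordinates, all at least $3$. In particular, $\nu=0$ if and only if $n-2k$ divides $k-1$.*

*Proof.* Each $m$ allows at most one $p\in(0,n)$. The points $(1,k)$ and $(2,2k)$ correspond to points on the graph of $\ell$. So the high points are the interior lattice points of the triangle with vertices $(0,n)$, $(2,2k)$, $(n,n)$.

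This triangle has area $(n-2k)/2$, in units of the covolume of $\Lambda$. Its two sides through $(0,n)$ are primitive. The third side is
$$(n-2,\,n-2k)=(n-2)(1,k)-(k-1)(0,n).$$
Its lattice length is $\gcd(n-2,k-1)=\gcd(n-2k,k-1)$. Apply Pick's formula. ∎

### 5.2 Opening slits

We need a decay estimate. Let $u$ be neutral in a rectangle of height at most $\pi$, with $|u|\le\pi$ and $u=0$ on the horizontal sides. Suppose the slits meeting the open rectangle have bounded number and total length. Then

$(\ast)$ *$u$ tends uniformly to zero as the distance from the vertical sides tends to infinity.*

Indeed, on the midline of a slit-free vertical band of width one, $|u|$ is at most a fixed fraction of its supremum on the band. Apply the maximum principle to nested rectangles bounded by such midlines.

**Proposition 5.2.** *There is a spectral datum with $2\nu+1$ slits.*

*Proof.* Take a central slit $[-t,t]+\zeta_*$. For each high point $(m,p)$, take two more slits
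$$\pm[\xi_m,\xi_m+1]+\mathbf i\pi m/n,\qquad \xi_m\ge1.$$
Let $I=[-\lambda,\lambda]$. The values of $\beta$ on the slits depend continuously on all these parameters.

The value on the central slit is strictly decreasing in $\lambda$. It tends to $\pi$ as $\lambda\to0$. By $(\ast)$ applied to $\beta-\alpha$, it tends to $\alpha_*$ as $\lambda\to\infty$, uniformly in $\xi$. So there is a unique $\lambda=\lambda(t,\xi)$ for which it equals $k\alpha_*$. For fixed $t$, this function is continuous and bounded in $\xi$. We always choose this $\lambda$.

By symmetry, $\beta$ has the same value $\beta_m$ on both slits of the $m$th pair. Apply $(\ast)$ to $\beta-\ell(\alpha)$ on the rectangle $|x|\le t$, $\alpha_*\le\alpha\le\pi$. Since $(m,p)$ is high, for large $t$ we get
$$\xi_m=1\ \Rightarrow\ \beta_m<\pi p/n,$$
whatever the other parameters are. Fix such a $t$.

Next apply $(\ast)$ to $\pi-\beta$, to the right of $I$. For a large $\Xi$, again uniformly in the other parameters,
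$$\xi_m=\Xi\ \Rightarrow\ \beta_m>\pi p/n.$$
The Poincaré–Miranda theorem gives $\xi\in[1,\Xi]^\nu$ with $\beta_m=\pi p/n$ for every high point. This is condition 1.

Normalize $h(0)=0$. Symmetry gives $h(-\bar\zeta)=-\overline{h(\zeta)}$, so $\operatorname{Re}h=0$ on the imaginary axis. Thus $h=k\zeta_*$ at both points over $\zeta_*$, which is condition 3. ∎

Together with Propositions 3.4 and 4.1, this proves **Theorem B**.

If $\nu>0$, the torus has dimension at least three. It cannot consist of Poncelet polygons. Indeed, a convex Poncelet polygon is determined by its first six vertices, since five vertices determine one conic and five sides determine the other. Projective classes of convex inscribed hexagons form an open subset of $\mathbb R^3$. By invariance of domain, a closed manifold of dimension at least three admits no continuous injection into $\mathbb R^3$.

So rigidity fails when $\gcd(n,k)=1$ and $n-2k$ does not divide $k-1$.

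### 5.3 Pairs that are not coprime

Suppose $f=\gcd(n,k)>1$. Then $n-2k$ does not divide $k-1$, and $n/f\ge3$. We use the classical periodicity of pedal polygons [St].

Consider polygons in $\mathbb C$, close to the regular one, with $P_{i+f}=e^{2\pi\mathbf if/n}P_i$. The foot of the perpendicular from $0$ to $P_iP_{i+k}$ is $\frac12(1+e^{2\pi\mathbf ik/n})P_i$. So on these polygons $T_k^{-1}$ is, up to a similarity, the map that replaces each side by the foot of the perpendicular from $0$.

Let $u_i,v_i$ be the angles of the triangle $0P_iP_{i+1}$ at $P_i,P_{i+1}$. By the inscribed angle theorem, in the circle with diameter $0P_{i+1}$, this map sends $(u_i,v_i)$ to $(u_{i+1},v_i)$. Hence $T_k^{-f}P$ is similar to $P$. So $P$ is perpetually convex if it is close enough to the regular polygon.

A conic through all its vertices would have a rotational symmetry of order at least three, and so would be a circle centred at $0$. Choosing $|P_0|\ne|P_1|$ gives a polygon that is not Poncelet. This completes the "only if" part of Theorem A.

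## 6. Rigidity

### 6.1 The symmetric models

For $t>0$, let $\Omega_t$ be the strip with the single slit $[-t,t]+\zeta_*$. Let $\Omega_0$ be the strip without slits. As in §5.2, there is a unique interval $I_t=[-\lambda,\lambda]$ for which $\beta_t(\zeta_*)=k\alpha_*$, and $(\Omega_t,I_t)$ is a spectral datum. Denote its function by $h_t$.

**Lemma 6.1.** *We have $\beta_t>\ell(\alpha)$ on $\Omega_t\setminus\{\zeta_*\}$. The datum $(\Omega_t,I_t)$ satisfies the hypothesis of Lemma 4.2.*

*Proof.* For real $\rho$, the nonzero differential $dh_t-\rho\,d\zeta$ has at most four simple poles, and so at most $2g+2$ zeros. It has at least two zeros on each slit oval, at the extrema of $\operatorname{Re}(h_t-\rho\zeta)$. Thus it has at most two nonreal zeros.

Suppose $h_t'(\zeta)=\rho$ is real at a point of $\Omega_t$ with $x\ne0$. Then $\zeta$, its mirror image $-\bar\zeta$, and their conjugates in $\Gamma$ are four nonreal zeros, a contradiction. So $\partial_x\beta_t=\operatorname{Im}h_t'$ does not vanish for $x>0$. It is positive there, since $\beta_t<\pi$ and $\beta_t\to\pi$ as $x\to\infty$.

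Hence $\beta_t\ge k\alpha_*$ on the line $\alpha=\alpha_*$, with equality only for $|x|\le t$. The minimum principle for $\beta_t-\ell(\alpha)$, above and below this line, gives the first claim.

Let $t>0$ and $0<x<t$. By Hopf's lemma applied to $\operatorname{Im}h_t'$, we have $h_t''>0$ on the upper bank and $h_t''<0$ on the lower bank. So the jump of $h_t$ across the slit is strictly convex on $[0,t]$. It vanishes at both endpoints. It is therefore nonzero in between and has nonzero derivative at $0$. By symmetry, the second claim follows. ∎

### 6.2 The comparison argument

**Proposition 6.2.** *If $n-2k$ divides $k-1$, every spectral datum is one of the $(\Omega_t,I_t)$.*

*Proof.* Let $(\Omega,I)$ be a spectral datum. By Lemma 5.1, $\beta\le\ell(\alpha)$ on every slit.

If $\zeta_*$ lies on a slit, let $t$ be its distance from the nearer tip. Otherwise let $t=0$. Then $\Omega\subset\Omega_t$, and we can define
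$$\Psi=e^{h-h_t}-1\quad\text{on }\Omega.$$
Suppose that $\Psi\not\equiv0$.

On $X_0$, the function $\Psi$ is real and meromorphic, with $p_0\le2$ poles. Let $n_0$ be its number of zeros there, with multiplicity. Then $n_0\equiv p_0\pmod 2$, and $n_0\ge1$ because $\Psi(q_0)=0$. Hence $n_0\ge p_0$.

On the slits, Lemma 6.1 gives $-\pi<\beta-\beta_t\le0$, with equality exactly over $[-t,t]+\zeta_*$. So $\operatorname{Im}\Psi<0$ on each slit not containing $\zeta_*$, and $\arg\Psi$ has zero net change around it.

If a slit contains $\zeta_*$, then $[-t,t]+\zeta_*$ reaches one of its tips. So $\Psi$ is real on that oval, except on at most one open arc, where $\operatorname{Im}\Psi<0$. Along this arc, $\arg\Psi$ changes by at most $\pi$.

Let $n_\Omega$ and $n_1$ be the total orders of the zeros of $\Psi$ in $\Omega$ and on the slit ovals. At a tip of the model slit that is interior to a slit of $\Omega$, the function $\Psi$ is a power series in the square root of the local coordinate, so half-integer orders are allowed. The argument principle, with small indentations at boundary zeros and poles, gives
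$$2\pi n_\Omega+\pi n_1+\pi(n_0-p_0)\le\pi.$$
Therefore $2n_\Omega+n_1\le1$.

But both data satisfy condition 3. So $\Psi$ has a zero at $\zeta_*\in\Omega$, or a zero on each bank over $\zeta_*$, or a double zero at the tip $\zeta_*$. In each case $2n_\Omega+n_1\ge2$, a contradiction.

Thus $h=h_t$. It follows that $I=I_t$, and that no point of a slit lies outside $[-t,t]+\zeta_*$. ∎

### 6.3 The models give Poncelet polygons

Suppose $n-2k$ divides $k-1$, and let $P$ be perpetually convex. By Propositions 3.4 and 6.2, its datum is some $(\Omega_t,I_t)$. By Lemmas 6.1 and 4.2, $P$ is given by the sections $\psi_i=\psi_i^0$ of (10).

If $t=0$, then $\psi_i=(e^{\zeta})^i$, so $P$ is projectively regular.

Let $t>0$, so that $\Gamma$ has genus one. Compose the reflection $\zeta\mapsto-\bar\zeta$ with the conjugation of $\Gamma$. The result is a holomorphic involution $\tau$. It exchanges $A$ and $B$, and fixes $q_0$ and the two points $q_1,q_2$ of $E$.

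The products $\psi_i\cdot\tau^*\psi_i$ are holomorphic sections of a fixed line bundle of degree two. The products $\psi_i\cdot\tau^*\psi_{i+1}$ are meromorphic sections of the same bundle, with divisor at least $B-A$. By Riemann–Roch, each family lies in a two-dimensional space.

Evaluate both families at the three fixed points. We obtain nonzero real triples $(\mu_a)$ and $(\mu_a')$ such that, for all $i$,
$$\sum_{a=0}^2\mu_a\,\psi_i(q_a)^2=0,\qquad\sum_{a=0}^2\mu'_a\,\psi_i(q_a)\psi_{i+1}(q_a)=0.$$
The first equation says that the vertices lie on a conic. This conic is nondegenerate, since no three vertices are collinear.

Parametrize the conic by $u\in\mathbb P^1$. The second equation becomes a nonzero symmetric biquadratic relation between the parameters $u,u'$ of consecutive vertices. Equivalently, it is a quadratic equation in $(1:u+u':uu')$, and these are projective coordinates of the chord. So the sides lie on a conic in the dual plane. It is nondegenerate, since no three sides are concurrent.

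Thus $P$ is Poncelet. This completes the proof of **Theorem A**. ∎

### 6.4 The known direction

For completeness, we recall why convex Poncelet polygons are perpetually convex. In Jacobi's classical parametrization, such a polygon is projectively equivalent to
$$P_i=(\operatorname{cn}(u+2i\eta),\ \operatorname{sn}(u+2i\eta)),\qquad\eta=2K/n,$$
where $4K$ is the real period. Apply the identity
$$\operatorname{cn}v\operatorname{cn}v'+\operatorname{dn}(v-v')\operatorname{sn}v\operatorname{sn}v'=\operatorname{cn}(v-v').$$
With $v-v'=\pm k\eta$ it gives the diagonals, and with $v-v'=\pm\eta$ it gives their consecutive intersections. It follows that $T_k$ shifts $u$ and then applies the invertible linear map $\frac{\operatorname{cn}k\eta}{\operatorname{cn}\eta}\operatorname{diag}\big(1,\frac{\operatorname{dn}\eta}{\operatorname{dn}k\eta}\big)$. So the whole orbit is convex.

## 7. The pentagram map: proof of Theorem C

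Let $k=2$ and let $n$ be odd. Every convex $n$-gon is perpetually convex: $T_2$ preserves convexity, and projective duality conjugates it to its inverse, up to relabelling.

Here $(S^2M_j-sN_j)\psi=0$ is the third-order difference equation of the polygon, rescaled by the spectral parameter. Up to a constant, $R$ is the characteristic polynomial of its monodromy. The coefficients of this polynomial determine, and are determined by, the monodromy invariants $O_i,E_i$ (see [OST, §2.6] and [So]).

Moreover, $R$ determines the spectral datum, since (5) singles out $\Omega$. By Proposition 4.1, the torus $\mathbb T$ of this datum lies in the level set. To show that it is the whole level set, it suffices to verify the hypothesis of Lemma 4.2.

The Newton polygon has $n-1$ interior lattice points. So
$$g+\delta=n-1,\tag{12}$$
where $\delta$ is the total delta invariant of $\{R=0\}$ in $(\mathbb C^*)^2$. It is the sum of the delta invariants of the local branches and of their pairwise intersection multiplicities.

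On every slit $\beta=2\alpha$, because $m<p<n$ and $p\equiv2m \pmod n$. Also, if $\beta=2\alpha$ at a point $q\in\Omega$ of height $\pi m/n$, then $Z(q)$ and $s(q)$ are real, so the branches at $q$ and $\bar q$ meet. We now count contributions to (12).

1. *The lines $\alpha=\pi m/n$ with $3\le m\le(n-1)/2$.* On such a line, $\beta-2\alpha$ is positive near both ends. It is negative somewhere, since otherwise the minimum principle below the line would give $\beta(\zeta_*)>2\alpha_*$. So it has a zero on each side of a negative value. Each zero gives a slit or a pair of meeting branches. These lines contribute at least $n-5$.

2. *The line $\alpha=\alpha_*$.* If $\zeta_*$ lies on a slit, then the slit and the singularity at $E$ each contribute at least one. If $\zeta_*\in\Omega$, the two branches of $E$ meet. In that case, either $\beta-2\alpha$ has another zero on the line, or it has a minimum at $\zeta_*$. At such a minimum $h'(\zeta_*)$ is real, so the two branches are tangent. In every case this line contributes at least $2$.

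3. *The branch at $q_0$.* It meets the branches of $E$ with total multiplicity at least $2$.

These contributions already total $n-1$. So there is no crossing other than possibly $E$. If $E$ is a crossing, its two branches are transversal, which means that $h'(q)\ne h'(q')$.

Lemma 4.2 therefore applies, and the level set equals $\mathbb T$. By Proposition 4.1, the pentagram map acts on it by translation. Finally, the point $(Z,s)=(1,1)$ has multiplicity at least three. So $\delta\ge3$ and $g\le n-4$. ∎
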